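\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathfrak K}
\newcommand{\Cobs}{\mathfrak C_{obs}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sharp bounds for the observability cost of linear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the observability constant of the wave equation under the sole geometric control condition. Laurent and L\'eautaud proved that, as $T$ decreases to the geometric control time, this constant lies between $\K(T)^{-1}$ and $Ce^{C/\K(T)}$, where $\K(T)$ is the least amount of observation received by a ray. We improve the upper bound to $C_\eps\exp(\K(T)^{-\eps})$ for every $\eps>0$, and remove their additional geometric assumption. An example based on the Talbot effect shows that the new bound is optimal.

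Second, we show that a bounded potential $c(x)$ costs at most $Ce^{C\|c\|_\infty}$, in place of a double exponential. This is optimal as well: the conjectured bound $C\exp(C\|c\|_\infty^{2/3})$ fails under the geometric control condition, even for positive potentials on a flat torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $(M,g)$ be a smooth compact connected Riemannian manifold, for the moment without boundary. Given $b\in C^\infty(M;\R)$, set $\omega=\{b\neq0\}$. We consider the equation
\begin{equation}\label{KG}
\partial_t^2v-\Delta v+v=0,\qquad (v,\partial_tv)|_{t=0}=V=(v_0,v_1),
\end{equation}
and the smallest constant $\Cobs(T)\in(0,\infty]$ such that all its finite energy solutions satisfy
\[
\tfrac12\big(\|v_0\|_{H^1}^2+\|v_1\|_{L^2}^2\big)\le \Cobs(T)\int_0^T\|bv(t)\|_{H^1(M)}^2\,dt .
\]
By duality, this constant measures the cost of steering solutions of $\partial_t^2u-\Delta u+u=bf$ to rest in time $T$.

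Multiplier and Carleman methods \cite{Lio88,DZZ08} give explicit constants, at the price of convexity assumptions. The theorem of Bardos, Lebeau and Rauch \cite{BLR92} needs only the Geometric Control Condition (GCC): every geodesic of length $T$ enters $\omega$. Its proof does not estimate the constant. Laurent and L\'eautaud \cite{LL16} obtained a quantitative proof, by combining the high-frequency analysis of Dehman and Lebeau \cite{DL09} with their unique continuation estimate \cite{LL15}. They applied it to two questions.
\begin{enumerate}
\item How fast does $\Cobs(T)$ blow up at the minimal control time?
\item How does the constant grow when a large potential is added?
\end{enumerate}
In both cases a wide gap remained between upper and lower bounds. Here we determine the optimal general upper bound for each question.

\subsection{Main results}
Geodesics have unit speed. Let $T_{GCC}(\omega)$ be the infimum of the times for which GCC holds, and set
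\[
\mathcal L(M,E)=\sup_{x\in M}\dist(x,E),\qquad T_{UC}(\omega)=2\mathcal L(M,\omega),\qquad
\K(T)=\min_{\gamma}\int_0^Tb^2(\gamma(t))\,dt ,
\]
where the minimum is over geodesics. Then $\K(T)$ is positive for $T>T_{GCC}(\omega)$ and tends to $0$ as $T\to T_{GCC}(\omega)^+$. Theorems 1.1 and 1.2 of \cite{LL16} state that, for bounded $T>T_{GCC}(\omega)$,
\begin{equation}\label{old}
\K(T)^{-1}\le\Cobs(T)\le C\exp\big(C\K(T)^{-1}\big).
\end{equation}
The upper bound requires $T_{UC}(\omega)<T_{GCC}(\omega)$. We know of no later improvement. The different problem of the blowup of unique continuation estimates at their critical time is studied in \cite{FO25}.

\begin{theorem}[Uniform observation]\label{t:upper}
Assume that $\partial M=\emptyset$ and that $\omega$ satisfies GCC. For every $T_1>T_{GCC}(\omega)$ and every $\eps>0$ there is $C>0$ such that
\[
\Cobs(T)\le C\exp\big(\K(T)^{-\eps}\big)\qquad\text{for all }T\in(T_{GCC}(\omega),T_1].
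\]
\end{theorem}

No assumption is made on $T_{UC}(\omega)$. The same bound follows for the control cost in \cite[Corollary 1.3]{LL16}. The lower bound in \eqref{old} might suggest a polynomial upper bound. In fact, Theorem \ref{t:upper} cannot be improved.

\begin{theorem}[Optimality]\label{t:talbot}
Let $\Phi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\Phi(s)=O(s^\eps)$ as $s\to\infty$ for every $\eps>0$. On the flat torus $\R^2/(2\pi\Z)^2$ there exist a smooth $b\ge0$, with $T_{UC}(\omega)<T_{GCC}(\omega)=2$, and times $T_j\to2^+$ such that
\[
\Cobs(T_j)\ge\exp\Phi\big(\K(T_j)^{-1}\big)\qquad\text{for all }j .
\]
\end{theorem}

This function $b$ oscillates on many scales. For a usual flat cutoff, it is the lower bound in \eqref{old} that gives the right exponent.

\begin{theorem}\label{t:flat}
Assume that $\partial M=\emptyset$, that $\omega=\{d>0\}$ with $d\in C^\infty(M;\R)$, and that $0<T_{GCC}(\omega)<\infty$. There is $\alpha_0$ with the following property. If $\alpha>\alpha_0$, $b=\exp(-d^{-\alpha})$ on $\omega$ and $b=0$ elsewhere, then
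\[
\Cobs(T)=\K(T)^{-1-o(1)}\qquad\text{as }T\to T_{GCC}(\omega)^+ .
\]
\end{theorem}

We do not treat the time-dependent lower order terms of \cite[Theorem 1.4]{LL16}.

\medskip
We turn to potentials, and now allow $\partial M\ne\emptyset$. For $c\in L^\infty(M;\mathbb C)$, consider
\begin{equation}\label{pot}
\partial_t^2v-\Delta v+c(x)v=0,\qquad v|_{\partial M}=0,\qquad (v,\partial_tv)|_{t=0}=(v_0,v_1)\in H^1_0\times L^2 .
\end{equation}
Fix a nonempty open subset $\omega$ of $M$, or $\Gamma$ of $\partial M$. For an interval $J$, set accordingly
\[
\Ob_J(v)=\|v\|_{L^2(J;H^1(\omega))}\qquad\text{or}\qquad \Ob_J(v)=\|\partial_\nu v\|_{L^2(J\times\Gamma)} .
\]
Let $\Cobs(T,c)$ be the smallest constant such that $\frac12(\|v_0\|_{H^1}^2+\|v_1\|_{L^2}^2)\le\Cobs(T,c)\,\Ob_{(0,T)}(v)^2$.

Under GCC, Dehman and Ervedoza \cite{DE14} obtained bounds that are uniform on bounded sets of potentials. Theorem 1.5 of \cite{LL16} gives $C\exp\exp(C\|c\|_\infty^{1/2})$ in general. It gives $C_\delta\exp(C_\delta\|c\|_\infty)$ when $c$ is real and $-\Delta+c\ge\delta>0$.

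\begin{theorem}\label{t:pot}
Assume that $\Cobs(T_0,0)<\infty$, and let $T>T_0$. There is $C>0$ such that
\[
\Cobs(T,c)\le C\exp\big(C\|c\|_\infty\big)\qquad\text{for all }c\in L^\infty(M;\mathbb C).
\]
\end{theorem}

By \cite{BLR92}, the assumption holds when $(\omega,T_0)$ satisfies GCC, or $(\Gamma,T_0)$ its boundary version.

Under a multiplier-type condition, Duyckaerts, Zhang and Zuazua \cite{DZZ08} proved the bound $C\exp(C\|c\|_\infty^{2/3})$. Its general validity is recorded as a conjecture in \cite{LL16}. The lower bounds known to us have exponent $2/3$, for systems \cite{DZZ08}, or $1/2$, for positive potentials \cite{Yax26}. We show that, under GCC alone, the right exponent is $1$.

\begin{theorem}\label{t:discs}
Let $M=\R^2/\Z^2$, and let $\omega$ be a finite union of open discs whose closures are embedded and pairwise disjoint. There is $\kappa>0$ such that, for every $T>0$ and all sufficiently large $r$, some real potential $c$ with $1\le c\le r$ satisfies $\Cobs(T,c)\ge e^{\kappa r}$.
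\end{theorem}

Such a set can satisfy GCC. Take $\omega=B((0,0),\frac25)\cup B((\frac12,\frac12),\frac14)$. Horizontal and vertical lines meet one of the two discs. Any other line with rational slope passes within $\frac1{2\sqrt2}<\frac25$ of $\Z^2$, and lines with irrational slope are dense. GCC follows by compactness.

The closest work is that of Liao, L\"u and Zhang \cite{LLZ26}. They construct invisible waves under GCC, with separated convex observation regions and a \emph{time-dependent} potential. Potentials independent of time admit no invisible wave, and the issue here is the size of the constant.

\subsection{Idea of the proof and plan of the article}
Every ray of length $T$ meets the set $E=\{b^2\ge\K(T)/T_1\}$. To prove Theorem \ref{t:upper}, we replace $E$ by its neighborhood of radius $r\simeq\K(T)^{1/(2N)}$, with $N$ large. Observing from this neighborhood costs only $\exp(Cr^{-A})$, with $A$ independent of $N$. The function $b$ may vanish there, but only to order less than $N$, so a sublevel set estimate brings us back to $bv$. Low frequencies are handled by averaging in time, a quantitative form of a device of Haraux \cite{Har89}. This is what removes the assumption on $T_{UC}$.

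For Theorem \ref{t:talbot}, we place three gratings that together stop every nearly horizontal ray, while a wave passes through them. This is the classical Talbot self-imaging effect \cite{BK96}; its contrast with the shadows predicted by rays is familiar in three-grating interferometry. Other interference mechanisms, also repeated on a sequence of scales, are used in \cite{Xia26,NX26} to defeat observability from measurable space-time sets.

For Theorem \ref{t:pot}, we show that a short time average is, modulo the observation, boundedly invertible in one norm and a strong contraction in another. Taking a high power of it absorbs the large ratio between these norms. For Theorem \ref{t:discs}, we glue solutions of the Helmholtz equation and turn the error into a potential, as in Meshkov's construction \cite{Mes92}. To divide by the glued function, we first move the error away from its zeros by solving an equation with absorption.

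Section \ref{s:time} contains the proofs of Theorems \ref{t:upper}--\ref{t:flat}, and Section \ref{s:pot} those of Theorems \ref{t:pot} and \ref{t:discs}. Two auxiliary estimates are proved in the appendix. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. Results of \cite{LL16} are numbered as in its arXiv version.

\section{The observability constant as $T\to T_{GCC}(\omega)^+$}\label{s:time}

In this section $\partial M=\emptyset$, and $v$ is the solution of \eqref{KG} with data $V$.

\subsection{Preliminaries}
Let $\Lambda=(1-\Delta)^{1/2}$, with spectral projectors $\Pi_{\le\lambda}$ and $\Pi_{>\lambda}$. The norms
\[
\|V\|_s^2=\|\Lambda^sv_0\|_{L^2}^2+\|\Lambda^{s-1}v_1\|_{L^2}^2
\]
are conserved, so time intervals may be translated freely. We write $E^r=\{x:\dist(x,E)<r\}$. We fix $T_1$, and all constants are uniform for $0<T\le T_1$.

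We use two known estimates. The first is \cite[Proposition 2.5]{LL16}:
\begin{equation}\label{HF1}
\K(T)\|V\|_1^2\le2\|bv\|_{L^2(0,T;H^1)}^2+C\|V\|_{1/2}^2 .
\end{equation}
The second is the spectral inequality \cite{JL99}: for a fixed nonempty open set $\omega_0$,
\begin{equation}\label{JL}
\|f\|_{L^2(M)}\le e^{C\lambda}\|f\|_{L^2(\omega_0)}\qquad\text{if }f=\Pi_{\le\lambda}f,\ \lambda\ge1 .
\end{equation}
We also note that
\begin{equation}\label{sinc}
\tfrac17\min(1,x^2)\le1-\frac{|\sin x|}{x}\le1-\frac{\sin x}{x}\le\frac{x^2}6\qquad(x>0).
\end{equation}
The Gram matrix of $\cos\tau t$ and $\sin\tau t$ on $(0,T)$ has least eigenvalue $\frac T2\big(1-\frac{|\sin\tau T|}{\tau T}\big)$. Since $\Lambda\ge1$, expanding in eigenfunctions gives
\begin{equation}\label{whole}
\|V\|_0\le CT^{-3/2}\|v\|_{L^2((0,T)\times M)} .
\end{equation}
Finally, we define the time average
\begin{equation}\label{Sh}
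S_hv(t)=\frac1{2h}\int_{-h}^hv(t+s)\,ds .
\end{equation}

\subsection{The high-frequency estimate}
We need the $L^2$ version of \eqref{HF1}, with control of its dependence on the weight. For real $a\in C^\infty(M)$, let $\K_a(T)=\min_\gamma\int_0^Ta(\gamma(t))\,dt$.

\begin{lemma}\label{l:HF}
There exist $k$ and $C$, depending only on $(M,g)$ and $T_1$, such that for all such $a$,
\[
2\int_0^T\!\!\int_Ma|v|^2\ge\K_a(T)\|V\|_0^2-C\|a\|_{C^k}\|V\|_{-1/2}^2 .
\]
\end{lemma}

\begin{proof}
Write $v=e^{it\Lambda}v_++e^{-it\Lambda}v_-$ and $W=(v_+,v_-)$, so that $\|V\|_s^2=2\|W\|_{H^s}^2$. Let $\varphi_t$ be the geodesic flow on $S^*M$, let $\pi$ be the projection onto $M$, and set $a_T^\pm=\int_0^Ta\circ\pi\circ\varphi_{\pm t}\,dt$. Fix a linear quantization $\Op$ of smooth functions on $S^*M$, built from a finite atlas. The description of the Gramian in \cite{DL09} and \cite[Proposition 2.2]{LL16} reads
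\[
\int_0^T\!\!\int_Ma|v|^2=(\Op(a_T^-)v_+,v_+)+(\Op(a_T^+)v_-,v_-)+(R_T(a)W,W),
\]
where $R_T(a)$ is linear in $a$ and $\sup_{T\le T_1}\|R_T(a)\|_{H^{-1/2}\to H^{1/2}}<\infty$. It is stated there for squares, but every $a$ is a difference of two smooth squares.

Consider the functionals $a\mapsto(R_T(a)W,W')$, for $T\le T_1$ and smooth $W,W'$ in the unit ball of $H^{-1/2}$. They are continuous and pointwise bounded on the Fr\'echet space $C^\infty(M)$. By the Banach--Steinhaus theorem, they are all bounded by $C\|a\|_{C^k}$ for some $k$.

After increasing $k$, the uniform sharp G{\aa}rding inequality \cite[Theorem A.9]{LL16} gives, for real $p$,
\[
\re(\Op(p)u,u)\ge(\min p)\|u\|_{L^2}^2-C\|p\|_{C^k}\|u\|_{H^{-1/2}}^2 .
\]
It remains to note that $\min a_T^\pm=\K_a(T)$ and $\|a_T^\pm\|_{C^k}\le C\|a\|_{C^k}$.
\end{proof}

\subsection{The full observability estimate}
We first observe from a neighborhood of an arbitrary set that meets all rays. Let $A=k+2$, with $k$ as in Lemma \ref{l:HF}.

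\begin{proposition}\label{p:thick}
Fix a nonempty open set $\omega_0$. There is $C>0$ such that, if $0<r\le\min(1,T)$ and $E\subset M$ meets every geodesic $\gamma:[0,T]\to M$, then
\[
\|V\|_0\le\exp(Cr^{-A})\,\|v\|_{L^2((0,T)\times(E^r\cup\omega_0))} .
\]
\end{proposition}

\begin{proof}
Set $G=E^r\cup\omega_0$, $\delta=r/8$ and $\Ob(V)=\|v\|_{L^2((0,T)\times G)}$. Choose $0\le a\le1$, supported in $E^r$ and equal to $1$ on $E^{r/2}$, with $\|a\|_{C^k}\le Cr^{-k}$.

Every geodesic spends a time at least $r/2$ in $E^{r/2}$ during $[0,T]$, hence at least $r/4$ during $[\delta,T-\delta]$. Thus $\K_a(T-2\delta)\ge r/4$. Take $\lambda=C_1r^{-k-1}$ with $C_1$ large. Lemma \ref{l:HF} gives
\begin{equation}\label{hi}
\|V\|_0\le4r^{-1/2}\|v\|_{L^2((\delta,T-\delta)\times G)}\qquad\text{if }V=\Pi_{>\lambda}V .
\end{equation}
Since $T^{-1}\le\lambda$, estimates \eqref{JL} and \eqref{whole} give
\begin{equation}\label{lo}
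\|V\|_0\le e^{C\lambda}\Ob(V)\qquad\text{if }V=\Pi_{\le2\lambda}V .
\end{equation}

Now let $V$ be arbitrary. For an integer $m\ge\lambda$, set
\[
h=\frac\delta m,\qquad F=\Big(1-\frac{\sin h\Lambda}{h\Lambda}\Big)^m .
\]
The solution with data $FV$ is $(1-S_h)^mv$. Its norm in $L^2((\delta,T-\delta)\times G)$ is therefore at most $2^m\Ob(V)$. By \eqref{sinc}, we have $\|\Pi_{\le\lambda}FV\|_0\le(h^2\lambda^2/6)^m\|V\|_0$. Applying \eqref{hi} to $\Pi_{>\lambda}FV=FV-\Pi_{\le\lambda}FV$, we obtain
\[
\|\Pi_{>\lambda}FV\|_0\le Cr^{-1/2}\big(2^m\Ob(V)+(h^2\lambda^2/6)^m\|V\|_0\big).
\]
Since $2h\lambda\le1$, \eqref{sinc} also shows that $F\ge(4h^2\lambda^2/7)^m$ on the range of $\Pi_{>2\lambda}$. As $7/24<e^{-1}$, it follows that
\[
\|\Pi_{>2\lambda}V\|_0\le Cr^{-1/2}\Big(\big(\tfrac2{h\lambda}\big)^{2m}\Ob(V)+e^{-m}\|V\|_0\Big).
\]
Next, \eqref{lo} yields $\|\Pi_{\le2\lambda}V\|_0\le e^{C\lambda}\big(\Ob(V)+C\|\Pi_{>2\lambda}V\|_0\big)$. Altogether,
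\[
\|V\|_0\le e^{C_2\lambda}\Big(\big(\tfrac2{h\lambda}\big)^{2m}\Ob(V)+e^{-m}\|V\|_0\Big),
\]
with $C_2$ independent of $m$, $r$ and $E$. Take $m=\lceil(C_2+1)\lambda\rceil$. The last term is absorbed, and $h\lambda\ge\kappa r$. The resulting constant is at most $\exp(C\lambda\log(2/r))\le\exp(Cr^{-A})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Write $\K=\K(T)$, and note that $\K\le T\|b\|_\infty^2$. Fix an integer $N>A/(2\eps)$ and a nonempty open set $\omega_0\Subset\omega$. Let
\[
s=\min\big(1,(\K/T_1)^{1/2}\big)\ge\kappa\K^{1/2},\qquad E=\{|b|\ge s\},\qquad r=\kappa_0s^{1/N},
\]
where $\kappa_0$ is given by Lemma \ref{l:sub}. By the definition of $\K$, the set $E$ meets every geodesic of length $T$.

If $r\le T$, we apply Proposition \ref{p:thick}. If $r>T$, then $E^r=M$, and we apply \eqref{whole} with $T\ge\kappa\K$. In both cases,
\[
\|V\|_0\le D\,\|v\|_{L^2((0,T)\times(E^r\cup\omega_0))},\qquad D=\exp\big(C\K^{-A/(2N)}\big).
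\]
Set $\mathcal N=\|bv\|_{L^2(0,T;H^1)}$. Lemma \ref{l:sub}, applied at each time, gives
\[
\|V\|_0\le CD\big(s^{-1}\theta^{-2N}\mathcal N+\theta\|V\|_1\big)\qquad\text{for all }\theta\in(0,1].
\]
On the other hand, \eqref{HF1} and $\|V\|_{1/2}^2\le\|V\|_0\|V\|_1$ imply
\[
\|V\|_1\le C\K^{-1/2}\mathcal N+C\K^{-1}\|V\|_0 .
\]
We combine the last two estimates and take $\theta=\kappa\K/D$, with $\kappa$ small enough to absorb $\|V\|_1$. This gives $\|V\|_1\le Cs^{-1}(D/\K)^{2N+1}\mathcal N$. Hence $\Cobs(T)\le\exp(C\K^{-A/(2N)})$, and $A/(2N)<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Take $T_1=T_{GCC}(\omega)+1$ and $\alpha_0=A$. Let $s=\min_\gamma\max_{[0,T]}d\circ\gamma$. Then
\[
0<s\le C(T-T_{GCC}(\omega)),\qquad\K(T)\le T\exp(-2s^{-\alpha}).
\]
Choose $\eta>0$ with $A(1+\eta)<\alpha$, and set $r=s^{1+\eta}$ and $E=\{d\ge s\}$. For $T$ close to $T_{GCC}(\omega)$, we have $3r\le T$, and $E$ contains a fixed open set $\omega_0$.

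The set $E$ meets every geodesic of length $T$, so $E^{2r}$ meets every geodesic of length $T-2r$. The data of the solution $\partial_tv$ have $\|\cdot\|_0$-norm equal to $\|V\|_1$. Proposition \ref{p:thick} thus gives
\[
\|V\|_1\le\exp(Cr^{-A})\|\partial_tv\|_{L^2((r,T-r)\times E^{3r})} .
\]
Let $\chi$ be a cutoff equal to $1$ on this cylinder, supported in $(0,T)\times E^{4r}$, with $|\nabla_{t,x}\chi|\le C/r$. Multiplying \eqref{KG} by $\chi^2\bar v$ and integrating, we bound the last norm by $Cr^{-1}\|v\|_{L^2(0,T;H^1(E^{4r}))}$.

On $E^{4r}$ we have $d\ge s(1-Cs^\eta)$, so $b^{-1}+|\nabla b^{-1}|\le\exp((1+o(1))s^{-\alpha})$ there. Since $r^{-A}=o(s^{-\alpha})$, we obtain
\[
\log\Cobs(T)\le(2+o(1))s^{-\alpha}\le(1+o(1))\log\K(T)^{-1}.
\]
The reverse inequality is the lower bound in \eqref{old}.
\end{proof}

\subsection{Optimality: the Talbot effect}
Let $M=\R^2/(2\pi\Z)^2$, with coordinates $(x,y)\in[-\pi,\pi)^2$. For $l=0,1,2$, set $x_l=l\pi/16$, and let
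\[
\Sigma_0=2\pi\Z,\qquad\Sigma_1=\pi\Z,\qquad\Sigma_2=\pi+2\pi\Z .
\]
Choose smooth $2\pi$-periodic functions $\beta_l\ge0$, equal to $0$ where $\dist(\cdot,\Sigma_l)\le\pi/8$ and to $1$ where $\dist(\cdot,\Sigma_l)\ge\pi/6$. Choose $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\chi=1$ on $[-\frac12,\frac12]$. For an integer $n\ge10$, the three gratings are described by
\[
G_n(x,y)=\sum_{l=0}^2\chi(n(x-x_l))\,\beta_l(4ny).
\]

\begin{lemma}[Rays are stopped]\label{l:rays}
If $y_0\in\R$ and $|\sigma|\le1$, then
\[
\int_{-1/2}^{1/2}G_n(x,y_0+\sigma x)^2\,dx\ge\frac1{20n}.
\]
\end{lemma}

\begin{proof}
Let $Y_l=4n(y_0+\sigma x_l)$, so that $Y_1=(Y_0+Y_2)/2$. If $Y_0$ and $Y_2$ lie within $\pi/5$ of $\Sigma_0$ and $\Sigma_2$ respectively, then $Y_1$ lies within $\pi/5$ of $\frac\pi2+\pi\Z$. In all cases, therefore, $\dist(Y_l,\Sigma_l)>\pi/5$ for some $l$. Since $\frac1{10}<\frac\pi5-\frac\pi6$, the integrand is at least $1$ for $|x-x_l|\le1/(40n)$.
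\end{proof}

\begin{lemma}[A wave goes through]\label{l:wave}
Let $I\subset(0,1)$ be a compact interval of positive length. There is $\kappa>0$ such that, for all large $n$, equation \eqref{KG} has a smooth solution with $\|v(0)\|_{L^2}\ge\kappa n^{-1/4}$ and the following property. For $|t|\le2$, the bound
\[
|v(t)|+|\nabla v(t)|\le\exp(-\kappa n^{1/8})
\]
holds outside $\{|x-t|\le n^{-1/2},\ y\in I\}$, and also on $\supp G_n$.
\end{lemma}

\begin{proof}
Set $w=n^{-1/2}$ and $R=n^{1/4}$. Choose three nonzero functions of Gevrey class $2$: a function $f$ supported in $(-1,1)$, a function $\psi$ supported in $I$, and a $2\pi$-periodic function $\phi$ supported within $\pi/10$ of $\Sigma_0$. The Fourier transform of $f$ and the Fourier coefficients of $\psi$ and $\phi$ are $O(e^{-\kappa|\cdot|^{1/2}})$. Define
\[
v(t)=e^{-it\Lambda}\big(e^{in^2x}f(x/w)\psi(y)\phi(4ny)\big).
\]
The lower bound on $\|v(0)\|_{L^2}$ holds because $|\phi(4ny)|^2$ converges weakly to a positive constant. Expanding each factor, we get
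\begin{equation}\label{series}
v=\sum_{p,q,k\in\Z}\frac w{2\pi}\hat f(wp)\hat\psi(q)\hat\phi(k)\,e^{i(n^2+p)x+i(q+4nk)y-it\Omega},
\end{equation}
where $\Omega=(P^2+Z)^{1/2}$, $P=n^2+p$ and $Z=1+(q+4nk)^2$.

Put $\zeta=(wp,q,k)$, measured in the maximum norm, and write $\Omega=n^2+p+8k^2+\vartheta(\zeta)$. For complex $\zeta$ with $|\zeta|\le R$, we have
\[
P=n^2(1+O(n^{-5/4})),\qquad Z=16n^2k^2+O(n^{3/2}),\qquad \Omega=P+\frac Z{2P}+O(n^{-1}).
\]
Thus $\vartheta$ extends holomorphically to this polydisc, and is $O(n^{-1/2})$ there.

Let $|t|\le2$, and let $\tau$ be real with $|t-\tau|\le2w$. Then
\[
e^{-it\Omega}=e^{-it(n^2+p)}e^{-8i\tau k^2}\mathfrak m(\zeta),\qquad
\mathfrak m(\zeta)=e^{-it\vartheta(\zeta)-8i(t-\tau)k^2}.
\]
Since $wR^2=1$, the function $\mathfrak m$ is uniformly bounded on the polydisc. It has modulus $1$ on $\R^3$. By Cauchy's estimate, the homogeneous part of degree $j$ of its Taylor series is at most $C(|\zeta|/R)^j$. Let $\mathfrak m_m$ be its Taylor polynomial of degree less than $m$. Considering the cases $|\zeta|\le R/2$ and $|\zeta|>R/2$ separately, we find
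\[
|\mathfrak m(\zeta)-\mathfrak m_m(\zeta)|\le C(2|\zeta|/R)^m\qquad\text{for all }\zeta\in\R^3 .
\]
Replacing $\mathfrak m$ by $\mathfrak m_m$ in \eqref{series} therefore produces an error whose $C^1(M)$ norm is at most
\[
Cn^2\sum_{p,q,k}w(1+|\zeta|)e^{-\kappa|\zeta|^{1/2}}(2|\zeta|/R)^m\le Cn^2(C_3m^2/R)^m .
\]
For $m=\lfloor(R/(eC_3))^{1/2}\rfloor$ and $n$ large, this is at most $\exp(-\kappa n^{1/8})$.

After the replacement, \eqref{series} is a finite linear combination of the functions
\[
e^{in^2(x-t)}f^{(j_1)}\Big(\frac{x-t}w\Big)\psi^{(j_2)}(y)\,\phi_\tau^{(j_3)}(4ny),\qquad
\phi_\tau(Y)=\sum_k\hat\phi(k)e^{-8i\tau k^2}e^{ikY}.
\]
These vanish outside $\{|x-t|\le w,\ y\in I\}$. Taking $\tau=t$ proves the first assertion.

Now let $(x,y)\in\supp G_n$ with $|x-t|\le w$. For some $l$, we have $|x-x_l|\le1/n$ and $\dist(4ny,\Sigma_l)\ge\pi/8$. We may take $\tau=x_l$. For $l=0,1,2$, the factor $e^{-8ix_lk^2}$ equals respectively
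\[
1,\qquad\tfrac{1-i}2+\tfrac{1+i}2(-1)^k,\qquad(-1)^k .
\]
Multiplying the Fourier coefficients by $(-1)^k$ translates a function by $\pi$. Hence $\phi_{x_l}$ is supported within $\pi/10$ of $\Sigma_l$, and all the functions above vanish near $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:talbot}]
For $j\ge1$, let $\ell_j=4^{-j}$ and $T_j=2+\ell_j$. Define
\[
I_j=[\ell_j,2\ell_j],\qquad Q_j=[-1-\ell_j,1+\ell_j]\times I_j,\qquad Q_\infty=[-1,1]\times\{0\}.
\]
The $Q_j$, $1\le j\le\infty$, are the connected components of a closed set. Let $b_0\ge0$ be a smooth function vanishing exactly on this set. Choose $\chi_j\in C_c^\infty((0.8\ell_j,3\ell_j))$, nonnegative and equal to $1$ on $J_j=(0.9\ell_j,2.1\ell_j)$. We set
\[
b=b_0+\sum_{j\ge1}b_j,\qquad b_j=n_j^{-j-1}\chi_j(y)\,G_{n_j}(x,y).
\]
The integers $n_j$ are chosen inductively, each one sufficiently large. We first require $\|b_j\|_{C^j}\le2^{-j}$. Then $b$ is smooth and $\|b\|_{C^1}\le\|b_0\|_{C^1}+1$. Moreover, $b=b_j$ on $Q_j$ and $b=0$ on $Q_\infty$.

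\emph{The control time.} Call a geodesic segment \emph{$j$-crossing} if its slope has modulus less than $1$, and its interior contains a subsegment crossing $\{|x|\le\frac12\}$ from side to side within $\{y\in J_j\}$. For segments of a given length, this is an open condition. By Lemma \ref{l:rays}, along such a segment
\begin{equation}\label{cross}
\int b_j^2\ge n_j^{-2j-3}/20 .
\end{equation}
Every segment of length at least $2$ in $Q_j$, $j<\infty$, is $j$-crossing: its horizontal projection has length greater than $1.9$ and lies in $[-\frac54,\frac54]$. So no segment longer than $2$ avoids $\omega$, whereas $Q_\infty$ does avoid it. Hence $T_{GCC}(\omega)=2$. Also $T_{UC}(\omega)\le\ell_1<2$.

\emph{A lower bound for $\K(T_j)$.} Suppose that $n_1,\dots,n_{j-1}$ are fixed. Consider a segment of length $T_j$ along which $b_0+\dots+b_{j-1}$ vanishes. It lies in some $Q_k$. The case $j<k\le\infty$ is impossible, because $\operatorname{diam}Q_k\le2+\frac34\ell_j<T_j$. The case $k<j$ is excluded by \eqref{cross}. Thus $k=j$, and the segment is $j$-crossing.

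By compactness, $\int(b_0+\dots+b_{j-1})^2\ge\kappa_j>0$ along all segments of length $T_j$ that are not $j$-crossing. Here $\kappa_j$ does not depend on $n_j,n_{j+1},\dots$. Together with \eqref{cross}, this gives, for $n_j$ large,
\[
\K(T_j)\ge n_j^{-2j-4}.
\]

\emph{A lower bound for $\Cobs(T_j)$.} Apply Lemma \ref{l:wave} with $I=I_j$ and $n=n_j\ge4\ell_j^{-2}$. For $|t|\le T_j/2$, the set $\{|x-t|\le n_j^{-1/2},\ y\in I_j\}$ is contained in $Q_j$. On $Q_j\setminus\supp G_{n_j}$ the nonnegative function $b$ vanishes, and so does $\nabla b$. Consequently,
\[
\|bv(t)\|_{H^1}\le C\exp(-\kappa n_j^{1/8})\qquad\text{for }|t|\le T_j/2,
\]
where $C$ and $\kappa$ may depend on $j$ but not on the sequence $(n_k)$. Hence $\log\Cobs(T_j)\ge n_j^{1/9}$ for $n_j$ large. Finally, we take $n_j$ so large that $\Phi(n_j^{2j+4})\le n_j^{1/9}$. Since $\Phi$ is nondecreasing, the theorem follows.
\end{proof}

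\section{Dependence with respect to potentials}\label{s:pot}

The boundary of $M$ may now be nonempty. We write $\mathcal L$ for $\mathcal L(M,\omega)$ or $\mathcal L(M,\Gamma)$, and $\|\cdot\|$ for the norm of $L^2(M)$. For a solution of \eqref{pot}, we set $e_v(t)=\|v(t)\|_{H^1}+\|\partial_tv(t)\|$. In the next two subsections, $r$ is any number with $r\ge\max(1,\|c\|_\infty)$, and constants are independent of $c$ and $r$.

Gronwall's lemma gives
\begin{equation}\label{gron}
e_v(t)\le e^{Cr|t-s|}e_v(s).
\end{equation}
We also use the following consequence of \cite[Lemma 3.3]{LL16}. For fixed nonempty bounded open intervals $J,J'$ centered at $0$,
\begin{equation}\label{equiv}
\|v\|_{L^2(J\times M)}\le e^{C\sqrt r}\|v\|_{L^2(J'\times M)} .
\end{equation}

\subsection{The low-frequency estimate}
We rely on \cite[Theorem 6.3]{LL15}, in the form stated in \cite[Theorem 3.1]{LL16}. On any compact connected manifold, and for $\ell>\mathcal L$, there are $\eps,C>0$ such that solutions of \eqref{pot} satisfy
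\begin{equation}\label{UC}
\|v\|_{L^2((-\eps,\eps)\times M)}\le e^{C\mu}\Ob_{(-\ell,\ell)}(v)+\frac C\mu\|v\|_{H^1((-\ell,\ell)\times M)}\qquad\text{for }\mu\ge Cr^{2/3}.
\end{equation}
Comparing the two time intervals in \eqref{UC} costs $e^{C\sqrt r}$, which is the origin of the double exponential in \cite{LL16}. We avoid this loss by adding a large mass to the equation.

\begin{proposition}\label{p:LF}
Let $\ell>\mathcal L$. There is $C>0$ such that solutions of \eqref{pot} satisfy
\[
\|v(0)\|\le e^{C\mu}\Ob_{(-\ell,\ell)}(v)+\frac C\mu\|v(0)\|_{H^1}\qquad\text{for }\mu\ge Cr .
\]
\end{proposition}

\begin{proof}
By density, we may assume that the data lie in $(H^2\cap H_0^1)\times H_0^1$. Let $f=v(0)$ and $\sigma=\lceil r\rceil$. With $J_1$ the Bessel function, define
\[
Z(t,s)=\frac{v(s+t)+v(s-t)}2-\frac{\sigma t}2\int_{-t}^t\frac{J_1(\sigma\sqrt{t^2-\tau^2})}{\sqrt{t^2-\tau^2}}\,v(s+\tau)\,d\tau .
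\]
This is the classical formula for the solution of $(\partial_t^2-\partial_s^2+\sigma^2)Z=0$ with data $(v(s),0)$ at $t=0$. It commutes with $\partial_s$ and with $\Delta-c$, so $\partial_s^2Z=(\Delta-c)Z$. Hence $W(t)=Z(t,0)$ satisfies the Dirichlet condition and
\[
\partial_t^2W-\Delta W+(c+\sigma^2)W=0,\qquad(W,\partial_tW)|_{t=0}=(f,0).
\]
Since $|J_1(z)|\le|z|/2$ for real $z$, we have $\Ob_{(-\ell,\ell)}(W)\le C\sigma^2\Ob_{(-\ell,\ell)}(v)$.

Let $B=(-\Delta+\sigma^2)^{1/2}\ge\sigma\ge\|c\|_\infty$. Duhamel's formula reads
\[
W(t)=\cos(tB)f-\int_0^tB^{-1}\sin((t-s)B)\,cW(s)\,ds .
\]
As $\|cW\|\le\|BW\|$, Gronwall's lemma gives
\[
\|BW(t)\|+\|\partial_tW(t)\|\le C\|Bf\|\le C(\|f\|_{H^1}+\sigma\|f\|)\qquad(|t|\le\ell).
\]
We also have $\|B^{-1}\|\,\|c\|_\infty\le1$ and $\inf_\tau\int_0^\eps\cos^2(t\tau)\,dt>0$. So the same formula gives, for any fixed $\eps>0$,
\[
\|f\|\le C\|\cos(tB)f\|_{L^2((0,\eps)\times M)}\le C\|W\|_{L^2((0,\eps)\times M)} .
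\]

The function $e^{i\sigma y}W(t,x)$ solves \eqref{pot} on $M\times(\R/2\pi\Z)$, with the same potential $c(x)$. We apply \eqref{UC} on this manifold, observing on the product of $\omega$ or $\Gamma$ with the circle. This leaves $\mathcal L$ unchanged. We obtain
\[
\|f\|\le C\sigma^3e^{C\mu}\Ob_{(-\ell,\ell)}(v)+\frac C\mu\big(\|f\|_{H^1}+\sigma\|f\|\big).
\]
For $\mu\ge Cr$, the last term is absorbed and $C\sigma^3\le e^{C\mu}$.
\end{proof}

\subsection{The full observability estimate}

\begin{proof}[Proof of Theorem \ref{t:pot}]
We work on $(-T/2,T/2)$, and set $\Ob=\Ob_{(-T/2,T/2)}(v)$. By finite speed of propagation, the assumption implies $T_0\ge2\mathcal L$. Let
\[
\delta=\frac{T-T_0}8,\qquad\ell=\frac{T_0}2+\delta>\mathcal L,\qquad I=\Big(-\frac{T_0}2,\frac{T_0}2\Big),\qquad N(v)=\|v\|_{L^2(I\times M)} .
\]

\emph{High frequencies.} Let $z$ be the difference between $v$ and the solution with $c=0$ and the same data at $t=0$. It solves the free equation with source $-cv$ and zero data. The energy inequality, together with hidden regularity \cite{Lio88} in the boundary case, gives $\sup_Ie_z+\Ob_I(z)\le CrN(v)$. We use the observability of the free equation on $I$, and then \eqref{gron}, to get
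\begin{equation}\label{HFpot}
\sup_{|t|\le T_0/2+1/r}e_v(t)\le C\,\Ob_I(v)+CrN(v).
\end{equation}
Let $S=S_h$ be the average \eqref{Sh}, with $h=1/(Kr)$ and $K\ge1$. It maps solutions to solutions. By \eqref{HFpot}, $N(v-Sv)\le Ch\,\Ob_I(v)+CK^{-1}N(v)$. Fixing $K$ large, we obtain for every solution
\begin{equation}\label{inv}
N(v)\le2N(Sv)+C\,\Ob_I(v).
\end{equation}

\emph{Low frequencies.} For any $t_0$, the function $Y(t)=\frac12\int_{-t}^tv(t_0+s)\,ds$ solves \eqref{pot} with data $(0,v(t_0))$. Since $hr\le1$, estimate \eqref{gron} gives
\[
\|Sv(t_0)\|_{H^1}=h^{-1}\|Y(h)\|_{H^1}\le Ch^{-1}\|v(t_0)\| .
\]
We apply Proposition \ref{p:LF} to $Sv(t_0+\cdot)$, with $\mu$ a large fixed multiple of $r$. This yields
\begin{equation}\label{contr}
\|Sv(t_0)\|\le\tfrac14\|v(t_0)\|+e^{Cr}\,\Ob_{(t_0-\ell,t_0+\ell)}(Sv).
\end{equation}

\emph{Iteration.} Let $m$ be an integer with $mh\le\delta$. By Minkowski's inequality,
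\[
\Ob_{(-T/2+\delta,\,T/2-\delta)}(S^jv)\le\Ob\qquad(0\le j\le m).
\]
This interval contains $I$, and it contains $(t_0-\ell,t_0+\ell)$ for all $t_0\in J=(-\delta,\delta)$. We iterate \eqref{inv} and \eqref{contr}, and take the $L^2(J)$ norm of the second result:
\begin{gather*}
N(v)\le2^mN(S^mv)+C2^m\Ob,\\
\|S^mv\|_{L^2(J\times M)}\le4^{-m}\|v\|_{L^2(J\times M)}+e^{Cr}\Ob .
\end{gather*}
Using \eqref{equiv} once for $S^mv$ and once for $v$, we arrive at
\[
N(v)\le2^{-m}e^{C_1\sqrt r}N(v)+2^me^{Cr}\Ob ,
\]
with $C_1$ independent of $m$ and $r$. Take $m=\lceil2C_1\sqrt r\rceil+1$, so that the first term on the right is absorbed. The condition $mh\le\delta$ holds once $r\ge r_0$, for a fixed $r_0\ge1$. With $r=r_0+\|c\|_\infty$, we conclude that $N(v)\le e^{Cr}\Ob$. Finally, \eqref{HFpot} and \eqref{gron} give $e_v(-T/2)\le e^{Cr}\Ob$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{t:discs}]
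Write $\omega=\bigcup_jB(x_j,\rho_j)$. Choose $\eta>0$ so that the discs $B(x_j,\rho_j+5\eta)$ are still embedded and disjoint. Let $\lambda\in2\pi\mathbb N$ be large, and denote the coordinates of $x$ by $x^1,x^2$.

\emph{Solutions that are small on one disc.} With $m_j=\lceil\lambda(\rho_j+\eta)\rceil$ and $e(\alpha)=(\cos\alpha,\sin\alpha)$, set
\[
u_j(x_j+z)=\lambda^{1/2}\re\int_0^{2\pi}e^{i\lambda z\cdot e(\alpha)+im_j\alpha}\,d\alpha .
\]
Then $(\Delta+\lambda^2)u_j=0$. After shifting $\alpha$ to $\alpha+i\beta$, the integrand has modulus at most $e^{\lambda|z|\sinh\beta-m_j\beta}$. Taking $\beta>0$ small and fixed, we obtain
\begin{equation}\label{evan}
|u_j|+|\nabla u_j|\le e^{-\kappa\lambda}\qquad\text{on }B(x_j,\rho_j).
\end{equation}

For $\rho_j+2\eta\le|z|\le\rho_j+5\eta$, the phase has two uniformly nondegenerate critical points $\alpha_\pm$, given by $z\cdot e'(\alpha)=-m_j/\lambda$. Stationary phase gives, in $C^1(|y|\le2)$,
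\begin{equation}\label{sp}
u_j(x_j+z+y/\lambda)=\re\sum_\pm a_\pm e^{iy\cdot e(\alpha_\pm)}+O(\lambda^{-1}),
\end{equation}
where $|a_\pm|=\sqrt{2\pi}\,(|z|^2-m_j^2/\lambda^2)^{-1/4}$. The ratio $m_j/(\lambda|z|)$ stays in a compact subset of $(0,1)$. Hence $e(\alpha_+)$ and $e(\alpha_-)$ are linearly independent, uniformly in $z$ and $\lambda$.

\emph{Gluing.} Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $B(x_j,\rho_j+3\eta)$ and supported in $B(x_j,\rho_j+4\eta)$. Set
\[
u=\sum_j\chi_ju_j+\Big(1-\sum_j\chi_j\Big)\cos(\lambda x^1),\qquad\Omega=M\setminus\bigcup_jB(x_j,\rho_j+2\eta).
\]
The function $f=(\Delta+\lambda^2)u$ is real. By \eqref{sp},
\[
\|f\|_\infty\le C\lambda,\qquad\dist(\supp f,M\setminus\Omega)\ge\eta .
\]

For $x\in\Omega$, the functions $y\mapsto u(x+y/\lambda)$ are bounded in $C^1(|y|\le2)$. Any of their limits as $\lambda\to\infty$ has the form $\theta U+(1-\theta)\cos(y^1+\text{const})$, with $\theta\in[0,1]$. Here $U$ is a trigonometric sum with four distinct frequencies and nonzero coefficients. If $\theta>0$, a frequency other than $\pm(1,0)$ is present, and if $\theta=0$ the cosine remains. So no limit vanishes identically on the unit ball. By compactness, there is $\kappa_1\in(0,1]$ such that, for $\lambda$ large and $x\in\Omega$, the ball $B(x,2/\lambda)$ contains a ball of radius $\kappa_1/\lambda$ on which $|u|\ge\kappa_1$.

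\emph{Moving the error away from the zeros.} Let $W$ be the indicator function of $\{|u|\ge\kappa_1\}\cup(M\setminus\Omega)$. Every ball of radius $3/\lambda$ contains a ball of radius $\kappa_1/\lambda$ on which $W=1$. Lemma \ref{l:abs} therefore provides a solution of $(\Delta+\lambda^2+i\lambda^2W)w=-f$ such that
\[
\|w\|_\infty\le C/\lambda,\qquad|w|+|\nabla w|\le e^{-\kappa\lambda}\quad\text{on }M\setminus\Omega .
\]
The real function $\tilde u=u+\re w$ satisfies $(\Delta+\lambda^2)\tilde u=\lambda^2W\im w$. Define
\[
\tilde c=\lambda^2\,\frac{\im w}{\tilde u}\quad\text{on }\Omega\cap\{|u|\ge\kappa_1\},\qquad\tilde c=0\quad\text{elsewhere}.
\]
Since $|\tilde u|\ge\kappa_1/2$ on the first set, we have $|\tilde c|\le C_1\lambda$. Put $c=\tilde c+C_1\lambda+1$ and $\tau^2=\lambda^2+C_1\lambda+1$. Then $1\le c\le2C_1\lambda+1$, and
\[
(-\Delta+c-\tau^2)\tilde u=-\lambda^2\mathbf 1_{M\setminus\Omega}\im w=O(e^{-\kappa\lambda}).
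\]

\emph{Conclusion.} By \eqref{evan} and the bounds on $w$, we have $\|\tilde u\|_{H^1(\omega)}\le Ce^{-\kappa\lambda}$. On the other hand, $\|\tilde u\|\ge\kappa$, because $\tilde u=\cos(\lambda x^1)+O(1/\lambda)$ on a fixed nonempty open set. Let $v$ solve \eqref{pot} with data $(\tilde u,0)$. Since $c\ge1$, the energy inequality for $-\Delta+c$ gives
\[
\|v(t)-\cos(\tau t)\tilde u\|_{H^1}\le C|t|e^{-\kappa\lambda}.
\]
Therefore $\Cobs(T,c)\ge\kappa(T+T^3)^{-1}e^{2\kappa\lambda}$, with $\kappa$ independent of $T$. Given a large $r$, it remains to take the largest $\lambda\in2\pi\mathbb N$ such that $2C_1\lambda+1\le r$.
\end{proof}

\appendix
\section{Two auxiliary estimates}

\subsection{Sublevel sets of a smooth function}
We use van der Corput's sublevel estimate (see \cite{CCW99}). If $k\ge1$ and a real function $B$ satisfies $|B^{(k)}|\ge\frac12$ on an interval, then $\{|B|\le\sigma\}$ has measure at most $C_k\sigma^{1/k}$ in that interval.

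\begin{lemma}\label{l:sub}
Let $\partial M=\emptyset$, $b\in C^\infty(M;\R)$ and $N\ge1$. There are $\kappa_0\in(0,1]$ and $C>0$ with the following property. For $s,\theta\in(0,1]$, $E=\{|b|\ge s\}$, $r=\kappa_0s^{1/N}$ and $f\in H^1(M)$,
\[
\|f\|_{L^2(E^r)}\le Cs^{-1}\theta^{-2N}\|bf\|_{L^2(M)}+C\theta\|f\|_{H^1(M)} .
\]
\end{lemma}

\begin{proof}
Let $\rho=\kappa_2s^{1/N}$, where $\kappa_2\le1$ is less than half the injectivity radius. For $x_0\in E$ and $|z|\le1$, set $B(z)=s^{-1}b(\exp_{x_0}(\rho z))$. Then $|B(0)|\ge1$, and the derivatives of $B$ of order $N$ are bounded uniformly in $x_0$ and $s$. Choose $k<N$ and a unit vector $e$ that realize
\[
\mu=\max\{|\partial_e^kB(0)|:0\le k<N,\ |e|=1\}\ge1 .
\]
By polarization and Taylor's formula, all derivatives of $B$ of order at most $N$ are bounded by $C\mu$ on the unit ball. Hence $|\partial_e^kB|\ge\mu/2\ge1/2$ on a cube $Q$ in the unit ball, centered at $0$, with an edge parallel to $e$. Its side length $\kappa_3$ can be taken independent of $x_0$ and $s$.

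Consider a segment crossing $Q$ in the direction $e$. Its intersection with $\{|B|<\theta^{2N}/2\}$ is empty if $k=0$, and has length at most $C\theta^2$ otherwise. On this segment, with $f$ read in the coordinates $z$, we have $\sup|f|^2\le C\int(|f|^2+|\partial_ef|^2)$. Integrating over all such segments gives
\[
\int_Q|f|^2\le4\theta^{-4N}\int_Q|Bf|^2+C\theta^2\int_Q\big(|f|^2+|\nabla_zf|^2\big).
\]
Set $r=\kappa_3\rho/4$. Returning to $M$, and using $\rho\le1$, we get
\[
\int_{B(x_0,2r)}|f|^2\le C\int_{B(x_0,\rho)}\Big(s^{-2}\theta^{-4N}|bf|^2+\theta^2\big(|f|^2+|\nabla f|^2\big)\Big).
\]
We sum over a maximal $r$-separated family of points $x_0\in E$. The balls on the left cover $E^r$, and those on the right have bounded overlap.
\end{proof}

\subsection{A Helmholtz equation with absorption}
The $L^2$ bound below is of a type familiar for damped waves on unbounded domains \cite{BJ16}. The decay comes from the conjugation argument of Combes and Thomas \cite{CT73}.

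\begin{lemma}\label{l:abs}
Let $M=\R^2/\Z^2$, $\kappa_1\in(0,1]$ and $\lambda\ge10$. Let $W$ be a measurable indicator function such that every ball of radius $3/\lambda$ contains a ball of radius $\kappa_1/\lambda$ on which $W=1$. Then $P=\lambda^{-2}\Delta+1+iW:H^2\to L^2$ is invertible. For $F\in L^\infty$, the function $w=P^{-1}F$ satisfies
\[
|w(x)|+\lambda^{-1}|\nabla w(x)|\le Ce^{-\kappa\lambda\dist(x,\supp F)}\|F\|_\infty ,
\]
where $C$ and $\kappa$ depend only on $\kappa_1$.
\end{lemma}

\begin{proof}
Write $B_R=B(0,R)\subset\R^2$. For every $\eps>0$ there is $C_\eps$ such that, for every ball $B'\subset B_3$ of radius $\kappa_1$,
\[
\|u\|_{L^2(B_1)}\le\eps\|u\|_{L^2(B_4)}+C_\eps\big(\|(\Delta+1)u\|_{L^2(B_4)}+\|u\|_{L^2(B')}\big).
\]
Otherwise, interior elliptic estimates and compactness would produce a nonzero solution of $(\Delta+1)u=0$ in $B_4$ that vanishes on a ball. This contradicts analyticity.

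We rescale this inequality to the balls $B(x,4/\lambda)$, square it, and integrate over $x\in M$. For $\eps$ small, this gives
\[
\|w\|\le C\big(\|(\lambda^{-2}\Delta+1)w\|+\|Ww\|\big)\le C\big(\|Pw\|+\|Ww\|\big).
\]
Moreover, $\|Ww\|^2=\im(Pw,w)$ and $\lambda^{-2}\|\nabla w\|^2=\|w\|^2-\re(Pw,w)$. Hence
\begin{equation}\label{res}
\|w\|+\lambda^{-1}\|\nabla w\|\le C\|Pw\|\qquad\text{for all }w\in H^2 .
\end{equation}
As $P$ is Fredholm of index zero, it is invertible.

Fix $x\in M$, and set
\[
\psi(y)=\kappa\Big(1+\lambda^2\sum_{j=1}^2\sin^2\pi(y^j-x^j)\Big)^{1/2}.
\]
Then $|\nabla\psi|\le C\kappa\lambda$, $|\Delta\psi|\le C\kappa\lambda^2$ and $\psi(y)\ge2\kappa\lambda\dist(x,y)$. We apply \eqref{res} to $e^{-\psi}w$. For $\kappa$ small, the commutator terms are absorbed, so that
\[
\|e^{-\psi}w\|\le C\|e^{-\psi}F\|\le C\lambda^{-1}e^{-\kappa\lambda\dist(x,\supp F)}\|F\|_\infty .
\]
The weight $\psi$ is bounded on $B(x,2/\lambda)$. The conclusion follows from the rescaled interior estimate
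\[
|w(x)|+\lambda^{-1}|\nabla w(x)|\le C\lambda\|w\|_{L^2(B(x,2/\lambda))}+C\|F\|_{L^\infty(B(x,2/\lambda))}.\qedhere
\]
\end{proof}

\end{document}
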